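# The Slowdown of Distributed Protocols on Noisy Transitive and Expanding Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how much a synchronous distributed protocol must be slowed down when every link of the network suffers independent random noise.

Our first result is that the worst-case slowdown of $n$-party vertex-transitive networks is $\Theta(\sqrt{\log n})$ on erasure channels. On binary symmetric channels it lies between $\Omega(\sqrt{\log n})$ and $O(\sqrt{\log n\log\log n})$. The same bounds hold for networks with polynomial spectral expansion. The previous upper bounds for these two classes were $O(\log n)$ and $(\log n)^{3/4+o(1)}$, and no superconstant lower bound was known for either.

We then ask when the slowdown is constant. We show that it is constant on every vertex-transitive network of degree $n^{\Omega(1)}$, whatever its mixing time, and on every Abelian Cayley graph, including the hypercube. On the random graph of average degree $d\ge\log^4n$, it is bounded if and only if $d=n^{\Omega(1)}$.

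## 1 Introduction

Suppose that $n$ parties run a protocol in which, in every round, each party sends one bit to each of its neighbors. If the channels are noisy, how many rounds are needed per round of the protocol? We call this ratio the *slowdown* of the network.

Rajagopalan and Schulman [RS94] proved that the slowdown is $O(\log d)$ on networks of degree $d$. Two later works showed that topology matters. Alon, Braverman, Efremenko, Gelles and Haeupler [ABE+19] achieved constant slowdown on regular networks of constant mixing time, such as cliques and random graphs of degree $n^{\Omega(1)}$. Braverman, Efremenko, Gelles and Haeupler [BEGH18] proved that the star has slowdown $\Theta(\log n/\log\log n)$.

The star is a very lopsided graph, and these works leave the most familiar networks undecided. Can a network in which all parties look alike have unbounded slowdown, and how large can it be? Does the hypercube have constant slowdown? Do random graphs need polynomial degree? To our knowledge these questions have remained open. We answer all three, up to a factor $\sqrt{\log\log n}$ in the first for binary symmetric channels.

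### 1.1 Outline of our results

We build on an idea that Hoza and Schulman [HS16] introduced for adversarial noise. They reroute all messages through a sparse subnetwork along short paths of low congestion, schedule the resulting packets, and apply the compiler of [RS94] (the *RS compiler*) to the rerouted protocol. For them, the congestion is a price paid for robustness. Against random noise we turn it into a resource: a subnetwork that is busy for $t$ rounds can deliver each packet with error probability $2^{-t}$, and many sparse subnetworks can work at once.

Put $k=\log n/\log d$. One round of the protocol is simulated as follows.

(a) We split the edges at random into $L$ subnetworks, and route *all* messages through *each* of them, with dilation $O(k)$ and congestion $O(kL)$.

(b) Each subnetwork runs an error-protected packet schedule. On erasure channels this takes $O(kL)$ rounds and loses a given packet with probability $2^{-kL}$.

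(c) Each receiver takes a majority vote, which errs with probability $2^{-\Omega(kL^2)}$.

The RS compiler needs this error to be $d^{-\Omega(1)}$. So $L=\sqrt{(\log d)/k}$ suffices, and the time is $O(kL)=O(\sqrt{\log n})$. Replacing the vote by an error-correcting code gives slowdown $O(k^2\log 2k)$ (Theorem 1), and constant slowdown on Abelian Cayley graphs (Theorem 2).

In the other direction, a network of girth $g$ and minimum degree $d\ge\log^4n$ has slowdown $\Omega(\min\{g,\log d\})$ (Theorem 3). This yields the $\Omega(\sqrt{\log n})$ bound (Theorem 4) and the threshold for random graphs (Theorem 5).

Two gaps remain. One is the factor $\sqrt{\log\log n}$ already mentioned. The other is that for $d>2^{\sqrt{\log n}}$, our bounds at a given degree are in general only polynomially related. We make no claim of computational efficiency.

### 1.2 Prior work

Interactive coding began with Schulman's work on two parties [Sch96]; Gelles [Gel17] surveys the field. Gelles, Moitra and Sahai [GMS14] gave an efficient version of the RS compiler. Gelles and Kalai [GK19] proved a lower bound for cycles, in a different model where parties may stay silent and bits are counted. Mukherjee and Gelles [MG21] treated networks of broadcast links.

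Our nearest predecessor is [ABE+19], which gives slowdown $O(\mu^3\log\mu)$ on regular graphs of mixing time $\mu$ and at least polylogarithmic degree. We take two ideas from it: reducing the problem to a reliable simulation of one round, and spreading a codeword over many paths. The results compare as follows. (a) On expanders, where $\mu=O(k)$, we improve $k^3\log k$ to the smaller of $k^2\log k$ and roughly $\sqrt{\log n}$, and we supply a lower bound. (b) On vertex-transitive graphs we need no mixing assumption. (c) Their scheme is efficient, while ours is not claimed to be.

Some assumption beyond regularity is unavoidable. For odd $d$, gadgets attached to the leaves of a $d$-leaf star make it $d$-regular with $O(d^2)$ vertices, and this graph inherits the lower bound of [BEGH18].

Our routing argument combines greedy spanners [ADD+93], sampling in the spirit of Karger, Klein and Tarjan [KKT95], and star clustering as in [BS07]. Related packings and low-congestion spanners appear in [CPT20, CP25]. Our lower bound follows [NW93, BEGH18] in tracking how much has been learned about the subtree below the current node.

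### 1.3 Notation

Networks are simple undirected graphs, and each edge provides two *arcs*. Logarithms are binary. All transmissions pass independently through the same channel: either a binary symmetric channel with flip probability $\epsilon\in(0,1/2)$, or an erasure channel with erasure probability $\epsilon\in(0,1)$. On either, $r$-fold repetition loses a bit with probability $e^{-\Omega(r)}$. A *noise event* is an event determined by the flips or erasures and by any public coins, regardless of the inputs.

It suffices to simulate the *universal protocol*. The input of party $v$ is a complete $2^{\deg v}$-ary tree with $T$ levels, in which each node is labeled with one bit per neighbor. In each round, $v$ sends the label of her current node and moves to the child named by the bits she receives. She outputs all the bits received. The slowdown $\sigma(G)$ is the infimum of the numbers $s$ for which this protocol has an $sT$-round simulation whose failure probability tends to $0$ as $T\to\infty$.

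A *path for* an edge $uv$ is a simple path from $u$ to $v$. The *dilation* of a collection of paths is their maximum length. The *load* of an edge is the number of paths using it, and the *congestion* is the maximum load. We write $G_p$ for the random subgraph that keeps each edge independently with probability $p$.

For $0<\delta\le1/3$, a *$\delta$-expander of degree $d\le n$* is a graph with all degrees in $[d/2,2d]$ whose adjacency matrix satisfies $\|A-\frac dnJ\|\le d^{1-\delta}$, where $J$ is the all-ones matrix. Throughout, $k=\log n/\log d$. Implicit constants depend only on $\epsilon$ and $\delta$.

## 2 Fast Simulation on Transitive and Expanding Networks

**Theorem 1.** *Let $G$ be a vertex-transitive graph or a $\delta$-expander, with $n$ vertices and degree $d\ge2$. Then*

1. *$\sigma(G)=O(\sqrt{\log n})$ on erasure channels;*
2. *$\sigma(G)=O(\sqrt{\log n\log\log n})$ on binary symmetric channels;*
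3. *$\sigma(G)=O(\min\{\log d,\ k^2\log 2k\})$ on both.*

**Theorem 2.** *Every Cayley graph of a finite Abelian group has $\sigma(G)=O(1)$ on both channels.*

The simulations are deterministic and fail with probability at most $n2^{-T}$. Because $\sigma(G)=O(\log d)$ by [RS94], we assume throughout this section that $d$ exceeds a large constant. All degrees are at most $2d$.

### 2.1 Simulation through random sparse subnetworks

#### The RS compiler

We need the following guarantee. It is the bound on time-like sequences of errors from [HS16], which refines [RS94, Lemma 5.1.1], restated in terms of a walk.

**Lemma 1** ([HS16, Appendix A]). *Every deterministic $T$-round protocol on a digraph has a simulation with $2T+1$ steps, each sending one 9-bit symbol on every arc, with the following property. If party $v$ gives a wrong output, then there are parties $v_1,\dots,v_{2T+1}=v$, each equal to or an in-neighbor of the next, such that for at least $T/48$ indices $i$, a symbol sent to $v_i$ in step $i$ was corrupted.*

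**Lemma 2.** *In Lemma 1, suppose that all in-degrees are at most $\Delta$, where $\Delta\ge2$. Suppose each symbol is delivered correctly outside a noise event of probability at most $p\le\Delta^{-1000}$, and that different steps are independent. Then each party is correct outside a noise event of probability at most $p^{T/100}$.*

*Proof.* There are at most $(\Delta+1)^{3T}$ walks and $2^{3T}$ sets of indices. A union bound gives
$$(2\Delta+2)^{3T}(\Delta p)^{T/48}\le\Delta^{9T}p^{T/48}\le p^{T/100}.\qquad\square$$

An *exchange* is a noisy protocol with public coins in which each party starts with one bit for each neighbor, and each bit arrives correctly outside a noise event of probability at most $d^{-1/20}$.

**Lemma 3.** *If $G$ has a $\tau$-round exchange, then $\sigma(G)=O(\tau)$.*

*Proof.* Run the simulation of Lemma 1, sending each bit by a majority of $K$ independent exchanges. For a large constant $K$, a symbol is corrupted with probability at most $9\cdot2^Kd^{-K/40}\le(2d)^{-1000}$. By Lemma 2, all parties are correct outside a noise event of probability at most $n2^{-T}$. This event does not depend on the inputs, so the coins can be fixed by averaging. $\square$

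#### Scheduling

**Lemma 4** ([LMR94]). *Packets on simple paths of dilation and congestion at most $t$, in a directed multigraph, can be scheduled in $O(t)$ steps with at most one packet crossing each arc in each step.*

The next lemma protects such a schedule at a cost that does not depend on the degree.

**Lemma 5.** *Consider paths of dilation and congestion at most $t$, where $t\ge2$. Let $r=1$ for erasure channels, and let $r\ge\log t$ be an integer for binary symmetric channels. Using only the edges of the paths, one bit can be sent each way along every path in $O(tr)$ rounds. Each bit arrives correctly outside a noise event, depending only on those edges, of probability at most $2^{-tr}$.*

*Proof.* The erasure case is in Appendix A. For binary symmetric channels, we apply the RS compiler to a virtual network of small in-degree.

For each arc $a$ in use, create a virtual party $a^-$ at its tail and a virtual party $a^+$ at its head, with a virtual arc from $a^-$ to $a^+$. Add a virtual arc from $a^+$ to $b^-$ whenever some packet crosses $b$ immediately after $a$. Arcs of the second kind lie inside one real party, so they are noiseless. All in-degrees are at most $t$.

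The schedule of Lemma 4 gives a protocol on this network with $T'=O(t)$ rounds, and we pad it so that $T'\ge t$. Compile it by Lemma 1, repeating every real transmission $O(r)$ times so that a symbol is corrupted with probability at most $2^{-1000r}\le t^{-1000}$. Lemma 2 completes the proof. $\square$

We also use a standard rounding lemma [BF81, KLR+87], proved in Appendix B.

**Lemma 6.** *Suppose each of several demands is given a probability distribution on paths of length at most $h$, and every edge has expected load at most $c$. Then one path can be chosen from the support of each distribution so that the congestion is at most $c+2h$.*

#### Voting among subnetworks

**Definition 1.** For an integer $h\ge4$, the graph $G$ is *$h$-reroutable* if the following holds for every integer $1\le L\le\log^5d$. There is a randomized rule which, given $H\sim G_{1/L}$, chooses paths in $H$ for some of the edges of $G$, so that

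(i) the dilation is always at most $h$, and the congestion at most $hL$;

(ii) each fixed edge of $G$ receives a path with probability at least $1-d^{-1/10}$, over the choice of $H$ and the coins of the rule.

**Proposition 1.** *If $G$ is $h$-reroutable, then $\sigma(G)=O(\sqrt{hr\log d})$, where $r=1$ for erasure channels and $r=\lceil2\log\log d\rceil$ for binary symmetric channels.*

*Proof.* If $hr>\log d$, the bound $O(\log d)$ suffices. Otherwise set $L=\lceil\sqrt{(\log d)/(hr)}\rceil$ and $t=hL$, and note that $t\le\log^2d$.

Color the edges independently and uniformly with $L$ colors. Each color class is distributed as $G_{1/L}$, so we may apply the rule to it. Send every bit along its path in every class, using Lemma 5. The classes are edge-disjoint, so they run simultaneously, in $O(tr)=O(\sqrt{hr\log d})$ rounds. The receiver takes a majority.

Given the paths, the noise events of different classes are independent. Since $tr\ge4$, a fixed bit is lost with probability at most
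$$Ld^{-1/10}+2^L2^{-trL/2}\le Ld^{-1/10}+2^{-hrL^2/4}\le Ld^{-1/10}+d^{-1/4}\le d^{-1/20}.$$
Now apply Lemma 3. $\square$

#### Coding across subnetworks

When $h$ is small, it is better to use one sparse subnetwork to gather bits into bundles, and to spread an encoding of each bundle over the whole graph.

**Proposition 2.** *If $G$ is $h$-reroutable, then $\sigma(G)=O(h^2\log h)$ on both channels.*

*Proof.* Put $L=\lceil\log d\rceil$. We may assume $h\le L$.

*Forming bundles.* Draw $H\sim G_{1/L}$ and apply the rule. Replace each arc of $H$ by $L$ parallel arcs and divide its packets evenly among them. The congestion is now at most $h$. By Lemma 4, the packets can be delivered in $O(h)$ *phases*, in each of which every arc of $H$ carries an $L$-bit bundle.

*Finding paths for the bundles.* Independently, color the edges of $G$ with $L^4$ colors and apply the rule to every class. Call the resulting paths *detours*. An edge $f$ has only one color, so it lies on at most $hL^4$ detours, and these belong to distinct edges of $G$. Call $f$ *crowded* if more than $2hL^3$ of them belong to edges of $H$. By the Chernoff bound, this has probability at most $e^{-L^3/3}$.

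Call an edge of $H$ *usable* if it has a detour in every color and none of its detours contains a crowded edge. Give each usable edge $8L$ demands, each distributed uniformly over its $L^4$ detours. Every expected load is at most $2hL^3\cdot8L/L^4=16h$. By Lemma 6, we obtain $8L$ paths for each usable edge, with total congestion at most $18h$.

*Running a phase.* The Gilbert–Varshamov bound gives a code with $L$ message bits, length $8L$ and distance $2L$. Encode the bundle of each usable arc, and send one code bit along each of its paths, using the schedule of Lemma 4. Repeat each step $O(\log h)$ times, so that a code bit is lost somewhere on its path with probability at most $2^{-9}$. Distinct code bits use distinct transmissions, so these losses are independent. A bundle is therefore decoded wrongly with probability at most $2^{8L}2^{-9L}=2^{-L}$. A phase takes $O(h\log h)$ rounds.

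*Error probability.* A fixed bit arrives unless one of four things happens:

- it has no path in $H$;
- an edge on that path lacks a detour in some color;
- an edge within distance $2h$ of its source is crowded;
- one of its at most $h$ bundles is decoded wrongly.

The detours are independent of the path in $H$, so the total probability is at most
$$d^{-1/10}+hL^4d^{-1/10}+(2d)^{2h+2}e^{-L^3/3}+h2^{-L}\le d^{-1/20}.$$
Now apply Lemma 3. $\square$

### 2.2 Routing through a random subgraph

#### Arbitrary multigraphs

We first show that a random sample of any graph can route all but a few of its edges.

**Lemma 7.** *Let $\Gamma$ be a multigraph with $N$ vertices and $m$ edges, loops allowed. Let $j\ge1$ be an integer, let $H\sim\Gamma_p$, and put*
$$a=\lceil2N^{1+1/j}\rceil,\qquad b=16a\ln(m+1)/p.$$
*With probability at least $1-1/m$ over $H$, there is a distribution on routings in $H$ with two properties. Every routing in its support gives paths of length less than $2j$ to all but at most $b$ edges of $\Gamma$. Every edge has expected load at most $4j/p$.*

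*Proof.* For an edge set $S$, let $U(S)$ be the set of edges of $\Gamma$ whose ends are at distance at least $2j$ in $S$. There are at most $(m+1)^a$ sets $S$ of size at most $a$. For each one with $|U(S)|>b$, the Chernoff bound gives
$$|H\cap U(S)|\ge p|U(S)|/2$$
except with probability $e^{-pb/8}=(m+1)^{-2a}$. Assume that all these inequalities hold. We claim that
$$\text{for every }F\subseteq H,\qquad |U(F)|\le b\quad\text{or}\quad|U(F)|\le2|H\setminus F|/p.\tag{1}$$

Let $S$ be a maximal subset of $F$ with no cycle of length at most $2j$, counting loops and parallel pairs as cycles. A graph of girth greater than $2j$ has at most $N^{1+1/j}+N$ edges, so $|S|\le a$. By maximality, $U(S)$ is disjoint from $F$. Also $U(F)\subseteq U(S)$. If $|U(F)|>b$, then
$$|H\setminus F|\ge|H\cap U(S)|\ge p|U(S)|/2\ge p|U(F)|/2,$$
which proves (1).

By the minimax theorem, it suffices to find, for each weighting $\ell:H\to\mathbb R_{\ge0}$, one admissible routing whose paths have total weight at most $(4j/p)\sum_f\ell(f)$. For $\theta\ge0$, put $F_\theta=\{f\in H:\ell(f)\le\theta\}$. Let $\theta^*$ be least with $|U(F_{\theta^*})|\le b$; it exists by (1) with $F=H$. Leave the edges of $U(F_{\theta^*})$ unrouted.

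For any other edge $e$, let $\theta(e)$ be least with $e\notin U(F_{\theta(e)})$. Route $e$ inside $F_{\theta(e)}$ on a path of length less than $2j$, whose weight is at most $2j\theta(e)$. By (1),
$$\sum_e\theta(e)\le\int_0^{\theta^*}|U(F_\theta)|\,d\theta\le\frac2p\int_0^\infty|H\setminus F_\theta|\,d\theta=\frac2p\sum_f\ell(f).\qquad\square$$

#### Regular graphs

Applied directly, Lemma 7 may leave more than $n$ edges unrouted. That could be an entire orbit of a vertex-transitive graph. We reduce the number well below $n$ by first contracting random stars.

**Lemma 8.** *Let $G$ be $d$-regular with $\log n\le\log^2d$, and let $L\le\log^5d$. Given $H\sim G_{1/L}$, one can choose paths in $H$ with dilation $O(k)$ and congestion $O(kL)$, so that the expected number of edges of $G$ without a path is at most $nd^{-1/5}$.*

*Proof.* Put $p=1/(2L)$, $j=\lceil4k\rceil$ and $m=nd/2$. Since $2p-p^2\le1/L$, we can draw from $H$ two subgraphs $H_1,H_2$ that are independent copies of $G_p$. We construct a random routing and then round it.

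Place each vertex in a set $Z$ independently with probability $d^{-1/2}$. Let each vertex $w$ choose $\phi(w)$ uniformly among its $H_1$-neighbors in $Z$. Let $\Gamma$ be the multigraph on $Z$ with one edge $\phi(u)\phi(v)$ for each edge $uv$ of $G$. Observe that $\Gamma$ is independent of $H_2$. We route nothing unless all of the following hold:

(i) all degrees in $H_1$ and $H_2$ lie in $[pd/2,2pd]$;

(ii) $\phi$ is defined everywhere, and $|Z|\le2n/\sqrt d$;

(iii) the conclusion of Lemma 7 holds for $\Gamma$ and the sample corresponding to $H_2$.

Since $p\sqrt d\gg\log n$, the Chernoff bound and Lemma 7 show that these conditions hold except with probability $2/m$.

Draw a routing of $\Gamma$ from Lemma 7. Lift each path to a walk in $H_1\cup H_2$, passing between vertices $w,w'$ with $\phi(w)=\phi(w')$ by way of $w,\phi(w),w'$. The walks have length at most $6j$. Since $|Z|^{1/j}\le d^{1/4}$, the expected number of edges without a walk is $O(nd^{-1/4}\log^7d)$.

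Fix $H_1$ and $H_2$; we bound the expected loads. Given $\phi$, an edge of $H_2$ is used at most $4j/p$ times in expectation as an edge of $\Gamma$. The edge $w\phi(w)$ is used on behalf of $w$ at most once per edge of $G$ at $w$, and once per use of an edge of $H_2$ at $w$. In expectation this is at most $d+2pd\cdot4j/p\le9jd$. By symmetry, a given $H_1$-neighbor of $w$ equals $\phi(w)$ with probability at most $2/(pd)$. Counting both endpoints, every edge has expected load at most
$$\frac{4j}p+2\cdot\frac2{pd}\cdot9jd=80jL.$$

Still fixing $H_1$ and $H_2$, discard the edges of $G$ that receive a walk with probability less than $1/2$. Their number is at most twice the expected number of unrouted edges. For each remaining edge, condition on its receiving a walk; this at most doubles the loads. Shorten the walks to paths and apply Lemma 6. $\square$

#### Vertex-transitive graphs and expanders

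**Lemma 9.** *If $G$ is vertex-transitive or a $\delta$-expander, and $\log n\le\log^2d$, then $G$ is $O(k)$-reroutable.*

*Proof.* Expanders are treated in Appendix C. Let $G$ be vertex-transitive. Given $H$, choose a uniformly random automorphism $\alpha$, apply Lemma 8 to $\alpha(H)$, and pull the paths back by $\alpha^{-1}$.

The graph $\alpha(H)$ is distributed as $G_{1/L}$ and is independent of $\alpha$. For a fixed edge $e$, the image $\alpha(e)$ is uniform in the orbit of $e$. This orbit touches every vertex, so it has at least $n/2$ edges. Hence $e$ is unrouted with probability at most $2d^{-1/5}\le d^{-1/10}$. $\square$

*Proof of Theorem 1.* If $\log n>\log^2d$, then $\log d<\min\{\sqrt{\log n},k\}$, and every claim follows from the $O(\log d)$ bound. Otherwise, combine Lemma 9 with Propositions 1 and 2, noting that $k\log d=\log n$. $\square$

#### Abelian Cayley graphs

*Proof of Theorem 2.* By Proposition 2, it suffices to show that $G$ is $20$-reroutable. Orient each edge as $e=(x,x+s)$. For every generator $s'\ne\pm s$, call the path
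$$x,\quad x+s',\quad x+s'+s,\quad x+s$$
a *bypass* of $e$. Each edge has between $d-2$ and $d$ bypasses. An edge lies on at most $6d$ bypasses in all, and on at most $6$ bypasses of any given $e$. Two distinct edges lie together on at most $24$ bypasses, because their positions and orientations determine the bypass.

Put $p=1/L$. Call $e$ *poor* if fewer than $p^3d/2$ of its bypasses lie in $H$. Call $f$ *busy* if more than $7p^2d$ of the bypasses through $f$ have their other two edges in $H$. Each of these counts depends on $O(d)$ independent edge indicators, and changes by $O(1)$ when one indicator changes. By McDiarmid's inequality, each of the two events has probability $e^{-\Omega(p^6d)}$.

Route $e$ if it is not poor and none of its bypasses contains a busy edge. This fails with probability at most $(3d+1)e^{-\Omega(p^6d)}\le d^{-1/10}$. Distribute each routed edge uniformly over its bypasses in $H$. The expected loads are at most $7p^2d\cdot2/(p^3d)=14L$, so Lemma 6 gives congestion at most $20L$. $\square$

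## 3 Lower Bounds on the Slowdown

### 3.1 Networks with few short cycles

Both channels can be described in the same way. Each transmission is *blocked* independently with probability $\beta$, in which case the receiver gets a symbol independent of what was sent. Otherwise it arrives intact. We have $\beta=\epsilon$ for erasures and $\beta=2\epsilon$ for bit flips.

**Theorem 3.** *Let $1\le t\le n$ be an integer. Suppose every vertex of $G$ is incident with at least $s$ edges that lie on no cycle of length at most $t+1$, and that $s\beta^t\ge20\ln n$. Then $\sigma(G)\ge t/8$.*

The idea is that in any $t$ consecutive rounds, each party has many incoming arcs that are blocked throughout and cannot be circumvented in time. She therefore cannot locate her next node, and what she transmits says almost nothing about it.

*Proof.* Choose all labels of the universal protocol uniformly at random, and fix the coins of the simulation. Divide its rounds into *windows* of length $t$.

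We follow an observer who sees the noise and all transmissions. Between windows, the observer may also *open* a level. This shows it the label of each party's current node in the noiseless execution, and advances all current nodes to their correct children. The *state* is everything the observer has seen.

Each observation constrains the input of a single party. Hence, given the state, the inputs are uniform on a product set, and in particular they are independent.

The *deficiency* of a random bit string is its length minus its entropy. We use two standard facts. The deficiency of a tuple is at least the sum of the deficiencies of its parts. Conditioning on a variable $V$ raises the expected deficiency by at most the entropy of $V$.

Let $D_v$ be the deficiency, given the state, of the labels in the subtree rooted at the current node of $v$. Put $D=\sum_vD_v$. Let $Y_v$ be the label of that node. Let $Z_v$ be the bits addressed to $v$ in the labels of her neighbors' current nodes; these determine her next node.

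Call a bit *predictable* if it takes one value with probability more than $3/4$. Such a bit has deficiency more than $1/6$. So if $D\le1/6$, no bit of any $Y_v$ is predictable.

After each window, the observer opens one level, and then continues to open levels until $D\le1/6$. Once all $T$ levels are open, $D=0$ and nothing more is opened. Initially $D=0$.

**Lemma 10.** *If $D>1/6$, opening a level decreases $D$ by at least $1/24$ in expectation.*

*Proof.* Let $\rho_v=\max_z\Pr[Z_v=z]$, and let $y_v$ be the deficiency of $Y_v$. By the chain rule, the expected deficiencies of the child subtrees of $v$, given $Y_v$, sum to at most $D_v-y_v$. The child is selected by $Z_v$, which is independent of the input of $v$. So the new value $D'_v$ satisfies
$$\mathbb E[D_v']\le\rho_v(D_v-y_v).$$
If some bit of some $Y_v$ is predictable, then $y_v>1/6$ and $\mathbb E[D']\le D-1/6$. Otherwise every $\rho_v\le3/4$, and $\mathbb E[D']\le3D/4\le D-1/24$. $\square$

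**Lemma 11.** *If $D\le1/6$ at the start of a window, then after the window and one opening, the new value satisfies $\mathbb E[D']\le1/24$.*

*Proof.* Condition on the state at the start of the window and on the noise during it. Fix $v$. Let $B_v$ be the set of neighbors $u$ such that $uv$ lies on no cycle of length at most $t+1$, and the arc from $u$ to $v$ is blocked throughout the window. Let $V$ consist of $Y_v$ and everything that $v$ sends or receives during the window. Its entropy is at most $(2t+1)\deg v$.

For $u\in B_v$, every walk from $u$ to $v$ of length at most $t$ uses the blocked arc. So $V$ is a function of the inputs of the parties outside $B_v$. Given $V$, the bits of $Z_v$ that come from $B_v$ are therefore still independent and not predictable. Thus
$$\Pr[Z_v=z\mid V]\le(3/4)^{|B_v|}\quad\text{for all }z.\tag{2}$$

The input of $v$ has the same distribution given the new state as given $V$. In both cases it is uniform over those previously possible inputs that carry the label $Y_v$ and answer the received symbols with the sent bits. Hence $D_v'=\delta_{Z_v}(V)$, where $\delta_z(V)$ is the deficiency of the $z$th child subtree given $V$. By (2) and the two facts about deficiency,
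$$\mathbb E[D'_v]\le(3/4)^{|B_v|}\,\mathbb E\sum_z\delta_z(V)\le(3/4)^{|B_v|}\bigl(D_v+(2t+1)\deg v\bigr).$$

Now average over the noise of the window. We have
$$\mathbb E\,(3/4)^{|B_v|}\le(1-\beta^t/4)^s\le n^{-5}.$$
Summing over $v$ gives $\mathbb E[D']\le n^{-5}\cdot4n^3\le1/24$, since the hypothesis forces $n\ge10$. $\square$

Since $D$ is nonnegative, Lemma 10 implies that the expected number of further openings, starting from the value $D'$, is at most $24D'$. By Lemma 11, the expected number of openings per window is then at most $2$.

Suppose the simulation has at most $T/8$ windows. By Markov's inequality, all $T$ levels get opened with probability at most $1/4$. Otherwise the execution ends with $D\le1/6$ and with some level unopened.

In that case, fix any party $v$. Her output is determined by the state and her input, and it must include $Z_v$. Given the state, the bits of $Z_v$ are independent of one another and of her input, and none is predictable. She is therefore correct with probability at most $(3/4)^s\le1/4$. Altogether, the simulation succeeds with probability at most $1/2$. $\square$

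### 3.2 Worst-case networks and random networks

**Theorem 4.** *For infinitely many $n$, some connected $n$-vertex Cayley graph has $\sigma(G)=\Omega(\sqrt{\log n})$ on both channels.*

*Proof.* For primes $p,q\equiv1\pmod4$ with $q>p^2$, Lubotzky, Phillips and Sarnak [LPS88] construct a connected $(p+1)$-regular Cayley graph with $\Theta(q^3)$ vertices and girth at least $2\log_pq$. Let $p$ be large, and choose $q$ with $\log q=\log^2p+O(1)$. Then $\log n=\Theta(\log^2p)$, and the girth is $\Omega(\log p)$. Apply Theorem 3 with $s=p+1$ and $t=\lfloor c\log p\rfloor$, for a small constant $c>0$. $\square$

**Theorem 5.** *Let $\log^4n\le d\le n$. With probability $1-o(1)$, the random graph $G=G(n,d/n)$ is a $\frac13$-expander, and on both channels*
$$\Omega(\min\{\log d,\ k\})\le\sigma(G)\le O(\min\{\log d,\ k^2\log2k\}).$$
*In particular, $\sigma(G)=\Theta(\log d)$ for $d\le2^{\sqrt{\log n}}$, and $\sigma(G)$ is bounded if and only if $d=n^{\Omega(1)}$.*

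*Proof.* By the Chernoff bound and inequality (3) of Appendix C, $G$ is a $\frac13$-expander with probability $1-o(1)$. Theorem 1 gives the upper bound.

For the lower bound we may assume that $k$ is large, since $\sigma(G)\ge1$ by counting received bits. Put $g=\lfloor k/6\rfloor$. If some vertex lies on two cycles of length at most $g$, then $G$ contains a path on $w\le2g$ vertices together with two further edges among those vertices. The expected number of such subgraphs is at most
$$\sum_{w\le2g}n^ww^4(d/n)^{w+1}\le(2g)^5d^{2g+1}/n=o(1).$$
So with probability $1-o(1)$, each vertex has at most two edges that lie on cycles of length at most $g$. Apply Theorem 3 with $s=\lfloor d/4\rfloor$ and $t=\min\{g-1,\lfloor c\log d\rfloor\}$, where $c$ is chosen so that $\beta^t\ge d^{-1/2}$. $\square$

Taking $d=2^{\sqrt{\log n}}$ shows that the $\Omega(\sqrt{\log n})$ bound holds for expanders as well.

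## A Proof of Lemma 5 for erasure channels

Take the schedule of Lemma 4, padded to a length $t'$ with $t\le t'=O(t)$. A *job* is a packet together with one arc of its path. Each job has at most two *predecessors*: the previous job of the same packet, and the previous job on the same arc. Both are scheduled strictly earlier.

Each arc serves its jobs in order, using the alternating bit protocol [BSW69]. Time is divided into *slots*. In each slot, the sender transmits the bit of her current job and the parity of its index on the arc. The receiver records the bit if both symbols arrive and the parity differs from that of the last job he recorded. He then replies with the parity of the last job he has recorded.

A job is *finished* when the sender hears its parity. At the start of a slot, she advances if her current job is finished and she holds the next packet. Each arc starts with a finished dummy job of index $0$.

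The receiver's last recorded index is always the sender's index or one less, so no wrong bit is ever recorded. The timing depends only on the erasures. Repeat each of the three bits a constant number of times, so that an arc loses any of them in a given slot with probability at most $1/54$. A slot then takes $O(1)$ rounds. If both predecessors of an unfinished job are finished at the start of a slot, and its arc loses nothing in that slot, then the job finishes.

Run $2t'$ slots, and suppose that the last job $J_{2t'+1}$ of some packet is unfinished. For $i=2t',\dots,1$, obtain $J_i$ from $J_{i+1}$ by moving, for as long as possible, to a predecessor that is unfinished at the start of slot $i$. At that moment $J_i$ is unfinished and its predecessors are finished. So whenever $J_i=J_{i+1}$, the arc of $J_i$ lost a bit in slot $i$.

There are at most $t'$ moves in all, so this happens in at least $t'$ slots. The sequence $(J_i)$ is described by a word of length $3t'$ over three letters: one for each kind of move, and one for passing to the preceding slot. Different slots are independent, so the packet is undelivered with probability at most $3^{3t'}54^{-t'}\le2^{-t}$. $\square$

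## B Proof of Lemma 6

Introduce a variable for each demand and each of its paths, equal to the probability of that path. Call a variable *floating* if it lies strictly between $0$ and $1$. Suppose there are $F>0$ floating variables.

A demand with a floating variable has at least two, so there are at most $F/2$ such demands. Fewer than $F/2$ edges lie on more than $2h$ floating paths. Preserving the totals of these demands and the loads of these edges imposes fewer than $F$ linear equations. We can therefore move the floating variables, respecting the equations, until one of them reaches $0$ or $1$. Repeat until none is floating.

The load of an edge is unchanged until it lies on at most $2h$ floating paths. After that it increases by at most $2h$. $\square$

## C Proof of Lemma 9 for expanders

We route along random walks, as in [BFU94]. The matrix Bernstein inequality [Tro12] has the following consequence. If the edges of a graph are present independently, every expected degree is at most $2d$, and $d\ge\log n$, then its adjacency matrix $M$ satisfies
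$$\|M-\mathbb EM\|=O(\sqrt{d\log n})\tag{3}$$
except with probability $1/n^2$.

Put $p=1/L$ and $H\sim G_p$. By (3) and the Chernoff bound, except with probability $1/n\le d^{-1/10}$, all degrees of $H$ lie in $[pd/4,4pd]$ and
$$\left\|A_H-\tfrac{pd}nJ\right\|\le2pd^{1-\delta}.$$
In the exceptional case we route nothing.

Otherwise, the normalized adjacency matrix of $H$ is within $8d^{-\delta}\le d^{-\delta/2}$ of a matrix of rank one. All its eigenvalues but the largest are therefore at most $d^{-\delta/2}$ in absolute value. Let $P$ be the transition matrix of the random walk on $H$, let $\pi$ be its stationary distribution, and put $j=\lceil6k/\delta\rceil$. For all $i\ge j$ and all $u,v$,
$$\left|\frac{P^i(u,v)}{\pi(v)}-1\right|\le16n\,d^{-\delta j/2}\le\frac12.$$

Route each edge $uv$ of $G$ along a $2j$-step random walk in $H$ from $u$, conditioned to end at $v$. For $i\ge j$, the probability that step $i+1$ crosses a given arc $(x,y)$ is
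$$\frac{P^i(u,x)\,P(x,y)\,P^{2j-1-i}(y,v)}{P^{2j}(u,v)}\le48\cdot\frac4{pd}\cdot P^{2j-1-i}(y,v),$$
because $\pi(x)\le16\pi(v)$. Each $v$ has at most $2d$ neighbors $u$, so the sum over all adjacent pairs $(u,v)$ is at most $384L$. The steps with $i<j$ obey the same bound, by reversing the walk.

Every edge thus has expected load $O(jL)$. Shorten the walks to paths and apply Lemma 6. $\square$
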